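\documentclass[10pt]{amsart}
\usepackage{amssymb,slashed}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ep}{\epsilon}
\newcommand{\rd}{\partial}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\bt}{\bar\tau}
\newcommand{\by}{\bar y}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
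\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}

\begin{document}

\title[Sharp late-time asymptotics]{Sharp late-time asymptotics for a scalar quasilinear wave equation satisfying the weak null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luk, Oh and Yu showed that small solutions of $g^{\alpha\beta}(u)\rd^2_{\alpha\beta}u=0$ in $\R^{1+3}$ are approximated at late times by an explicit linear wave $v$, with an error of roughly $t^{-1}(t-r)^{-1/2}$. We determine the true size of this error. There is an exponent $\kappa>0$, given by the radiation field, such that up to logarithms $u-v$ has size $(t^2-r^2)^{-1+\kappa}$ for $t-r\gg t^\kappa$ and size $t^{-1+\kappa}$ for $t-r\ll t^\kappa$. The lower bounds hold for every nontrivial solution. We also find the exact decay rate of $u$ in timelike cones, and give examples of the faster local decay conjectured by Luk, Oh and Yu.
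\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:main}
g^{\alpha\beta}(u)\rd^2_{\alpha\beta}u=0\quad\text{in }\R^{1+3},\qquad (u,\rd_tu)|_{t=0}=(\ep u_0,\ep u_1),
\end{equation}
where $u_0,u_1\in C_c^\infty(\R^3)$ are fixed, not both zero, and supported in $\{|x|\le R_0\}$. The coefficients are smooth and symmetric, $g^{\alpha\beta}(0)=\mathrm{diag}(-1,1,1,1)$, and $g^{00}=-1$. We write $\Box=-\rd_t^2+\Delta$, $r=|x|$, $\omega=x/r$ and $\tau=t-r$. Set
\[
h^{\alpha\beta}=\tfrac{\mathrm d}{\mathrm du}g^{\alpha\beta}(0),\qquad G(\omega)=h^{\alpha\beta}\wh\omega_\alpha\wh\omega_\beta,\qquad \wh\omega=(-1,\omega).
\]
We assume that $G\not\equiv0$, so that the weak null condition holds and the null condition fails.

For small $\ep$ the solution is global \cite{Lin08}. Having fixed $\delta\in(0,1)$, Yu \cite{Yu1,Yu2} associates to it a radiation field $\wh A(p,\omega)$ on $\R\times\Sp$, whose properties are recalled in Section~\ref{sec:known}. Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$.

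\begin{definition}\label{def:v}
Let $\mu=\frac\ep2G\wh A$ and $m=\ep^2\wh A^2e^{-\delta G\wh A/2}$, which are functions of $(p,\omega)$. Put
\[
\fL(\rho,\omega)=-\frac{G(\omega)}2\int_\R\rho^{\mu}m\ud p,\qquad
\fM(\rho)=\int_{\Sp}\int_\R\rho^\mu m\ud p\ud\omega,\qquad
\kappa=\sup_{\R\times\Sp}\mu .
\]
As in \cite{LOY}, the \emph{comparison solution} $v$ solves $\Box v=0$ in $\{r<t\}$, with $(\rd_t+\rd_r)(rv)=t^{-1}\chi(t/10)\fL(t,\omega)$ on $\{r=t\}$.
\end{definition}

Let $Z$ denote any of $\rd_\alpha$, $S=t\rd_t+x^i\rd_i$, $\Omega_{ij}=x^i\rd_j-x^j\rd_i$ and $\Omega_{0i}=x^i\rd_t+t\rd_i$. Let $|Z^{\le N}w|=\sum_{|I|\le N}|Z^Iw|$. The main theorem of Luk, Oh and Yu \cite[Theorem~1.5]{LOY} states that, for $\eta\in(0,1)$ and $\tau\ge\ep^{-2}$,
\begin{equation}\label{eq:LOY}
|Z^{\le N}(u-v)|\ls\ep\eta^{-2}\brk t^{C_N\ep}\min\big\{\brk\tau^{-\frac32+\frac\eta2},\ \ep^{-\frac12-\frac\eta2}\brk t^{-1}\brk\tau^{-\frac12+\frac\eta2}\big\}.
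\end{equation}
We replace this with an optimal estimate. To express optimality, define the regions
\[
\mathcal D_{T,\gamma}=\{T/4\le t\le4T,\ \ T^\gamma/4\le\tau\le4T^\gamma\}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
For each $N\ge0$ there are $\ep_0,C_N,C_N'>0$, depending also on $g,u_0,u_1,\delta$, such that the following hold for $0<\ep<\ep_0$.
\begin{enumerate}
\item \emph{(Uniform bound.)} In all of $\{r<t\}$,
\begin{equation}\label{eq:uniform}
|Z^{\le N}(u-v)|\le C_N'\,\ep\,\brk t^{-1+C_N\ep}\brk\tau^{-1}.
\end{equation}
If $\tau\ge100(R_0+1)$, the prefactor $\ep$ may be replaced by $\ep^2\ln t$.
\item \emph{(Exact exponent.)} We have $\kappa>0$. There is $K=K(N,\ep)$ such that, for all sufficiently large $t$,
\begin{align}
|Z^{\le N}(u-v)|&\le(\ln t)^K(t\tau)^{-1+\kappa}&&\text{if }\tau\ge t^\kappa(\ln t)^K,\label{eq:sharp}\\
|u|+|v|&\le(\ln t)^Kt^{-1+\kappa}&&\text{if }\tau>0.\label{eq:sharp2}
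\end{align}
\item \emph{(Optimality.)} Let $\gamma\in(0,1]$ and $\gamma\ne\kappa$. As $T\to\infty$,
\[
\sup_{\mathcal D_{T,\gamma}}|u-v|=(\ln T)^{O(1)}\cdot\begin{cases}T^{-1+\kappa}&\text{if }\gamma<\kappa,\\ (T^{1+\gamma})^{-1+\kappa}&\text{if }\gamma>\kappa.\end{cases}
\]
Moreover, there is $c>0$ such that, for large $T$, \emph{every} continuous solution $w$ of $\Box w=0$ in $\mathcal D_{T,1}$ satisfies
\begin{equation}\label{eq:anywave}
\sup_{\mathcal D_{T,1}}|u-w|\ge c\,T^{-2}\fM(T)^2.
\end{equation}
\end{enumerate}
\end{theorem}

We will see that $\kappa=\kappa_0\ep+o(\ep)$, where $\kappa_0>0$ is explicit in terms of $(u_0,u_1)$, and that
\begin{equation}\label{eq:M}
t^\kappa(\ln t)^{-3/2}\ls_\ep\fM(t)\ls_\ep t^\kappa\qquad(t\ge2).
\end{equation}

\begin{remark}[Comparison with earlier estimates]
The bound \eqref{eq:uniform} gains half a power of $\tau$ over \eqref{eq:LOY}. It also removes $\eta$ and the restriction $\tau\ge\ep^{-2}$. Yu \cite[Theorem~1]{Yu2} approximates $u$ by another linear wave, $\frac\ep{2\pi}\int_{\Sp}\wh A(x\cdot\theta-t,\theta)\ud\theta$, with error $O(\brk\tau^{-2}t^{C\ep})$ for $t\ge e^{\delta/\ep}$. Our bound \eqref{eq:uniform} has the same order when $\tau\approx t$, and is smaller by a factor $\tau/t$ elsewhere. Neither paper identifies the exact power of $t$ or bounds the error from below. By \eqref{eq:anywave} and \eqref{eq:M}, no linear wave approximates $u$ better than $t^{-2+2\kappa}$, up to logarithms, in the timelike region. In particular, the loss $t^{C\ep}$ in both results cannot be removed.
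\end{remark}

The proof also gives two-sided bounds for the solution itself, valid at all large times.

\begin{corollary}\label{cor:decay}
Let $\ep$ be sufficiently small. Let $R>0$, and let $U\ne\emptyset$ be open with closure in $\{|x|<1\}$. For large $t$, with constants independent of $t$,
\begin{gather}
\sup_{x\in tU}|u(t,x)|\approx t^{-1}\fM(t),\label{eq:cone}\\
t^{-3}\fM(t)\ls\sup_{|x|\le R}|u(t,x)|\ls t^{-1}\fM(t).\label{eq:ball}
\end{gather}
The upper bound in \eqref{eq:ball} is attained whenever $G\ge0$ or $G\le0$ on $\Sp$. The lower bound is attained for the equation $\Box u+2u\rd^2_{12}u=0$ whenever the data are odd in $x^1$ and odd in $x^2$.
\end{corollary}

\begin{remark}[Rigidity and fast local decay]
The rigidity results of \cite{LOY} exclude decay like $t^{-1-C_0\ep}$ in cones, for a large constant $C_0$. By \eqref{eq:cone}, every nontrivial solution in fact decays more slowly than $t^{-1}$ there. It is conjectured in \cite[Remark~1.22]{LOY} that, when $G$ is not bounded away from zero, there are nontrivial solutions which are $O(t^{-1-C_0\ep})$ for $|x|\le R$. Corollary~\ref{cor:decay} confirms this for one equation, with the fastest possible rate. It also shows that there are no such small solutions if $G$ has zeros but does not change sign.
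\end{remark}

\begin{remark}[What is not proved]
We do not determine the powers of $\ln t$, and part (3) omits the single scale $\gamma=\kappa$. We do not decide whether fast local decay can occur for every sign-changing $G$.
\end{remark}

\subsection{Related works}

\subsubsection{Weak null condition}
This condition was formulated by Lindblad and Rodnianski \cite{LR}. Global existence for \eqref{eq:main} is due to Lindblad \cite{Lin92,Lin08} and Alinhac \cite{Ali}. The behavior near the light cone, including blow-up at infinity, was studied in \cite{Ali}, by Deng and Pusateri \cite{DP}, and by Yu \cite{Yu1}. Integration along radial characteristics, which we use in Section~\ref{sec:sharp}, goes back to \cite{Lin92,Lin08}. The identity in Proposition~\ref{prop:energy} is modeled on Yu's explicit solution of his geometric reduced system.

\subsubsection{Late-time tails}
The closest works are \cite{LOY} and \cite{Yu2}. The idea of combining wave-zone asymptotics with the strong Huygens principle is taken from \cite{LO,LOY}. Our formula \eqref{eq:duhamel} is a version of Lindblad's formula for sources on light cones; see \cite[Section~1.2.2]{Lin17}. Generically sharp decay for a semilinear weak null system was recently proved by Dong, Ma, Ma and Yuan \cite{DMMY}.

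The loss in \eqref{eq:LOY} comes from cutting off at distance about $\tau^{1/2}$ from the cone and estimating the resulting sources in absolute value. We instead compare the contribution of each outgoing cone with its time translate, which gains a derivative.

\subsection{Outline of the paper}
In {\bf Section~\ref{sec:wave}} we identify $\fL$ with the outgoing energy per unit angle, up to an error of order almost $r^{-1}$. In {\bf Section~\ref{sec:int}} we decompose $u-v$ and prove part (1) of the theorem. In {\bf Section~\ref{sec:sharp}} we use part (1) to obtain sharp estimates along characteristics, and deduce part (2). {\bf Section~\ref{sec:lower}} contains the proofs of part (3) and Corollary~\ref{cor:decay}.

\section{Analysis in the wave zone}\label{sec:wave}

\subsection{Convention}
Constants may depend on $g,u_0,u_1,\delta$ and $N$. The constant $C$ in an exponent $C\ep$ never depends on $\ep$. In Sections~\ref{sec:wave} and \ref{sec:int} the implicit constants are also independent of $\ep$, unless stated otherwise. An estimate with $N$ derivatives is asserted for $\ep$ small depending on $N$, and its proof may use earlier estimates with a larger $N$. The word ``smooth'' is understood in the same sense. We use freely the standard bound $\brk\tau^j|Z^{\le N}\rd^jw|\ls|Z^{\le N+j}w|$.

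\subsection{Known results}\label{sec:known}
By \cite{Lin08} (see also \cite[Section~2.2]{LOY}), $u$ is smooth, vanishes for $\tau\le-R_0$, and satisfies
\begin{equation}\label{eq:lind}
|Z^{\le N}u|\ls\ep\brk t^{-1+C\ep},\qquad|\rd u|\ls\ep\brk t^{-1}.
\end{equation}
By the equation, $F:=\Box u$ therefore satisfies
\begin{equation}\label{eq:F}
|Z^{\le N}F|\ls\ep^2\brk t^{-2+C\ep}\brk\tau^{-2}.
\end{equation}

The following facts are from \cite[Section~7]{Yu1} and \cite[Section~3]{Yu2}, and are collected in \cite[Section~2.5]{LOY}. The function $\wh A$ vanishes for $p\ge R_0$, and
\begin{equation}\label{eq:A}
|\rd_p^j\Omega^{\le N}\wh A|\ls_j\brk p^{-1-j+C\ep},
\end{equation}
where $\Omega$ denotes the rotations. Let $s=\ep\ln t-\delta$ and $\wh U(s,q,\omega)=-\int_q^\infty\wh Ae^{G\wh As/2}\ud p$. For $t$ large depending on $\ep$, and $|\tau|\le t^{1/2}$, there is a function $\wh q(t,x)$ which equals $r-t$ for $\tau\le-R_0$ and satisfies
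\begin{equation}\label{eq:yu}
\begin{gathered}
(\rd_t-\rd_r)\wh q=-2e^{-G\wh A(\wh q,\omega)s/2},\qquad|Z\wh q|\ls\brk\tau t^{C\ep},\qquad\brk{\wh q}\gtrsim\brk\tau t^{-C\ep},\\
\big|Z^{\le1}\big(u-\ep r^{-1}\wh U(s,\wh q,\omega)\big)\big|\ls\ep\brk\tau t^{-2+C\ep}.
\end{gathered}
\end{equation}

\subsection{The transport equation}
We use the coordinates $(\tau,\ell,\omega)$, where $\ell=\ln r$. Thus $\rd_\tau=\rd_t$ and $\rd_\ell=r(\rd_t+\rd_r)$, and
\begin{equation}\label{eq:box}
r^2\Box(\phi/r)=-2\rd_\ell\rd_\tau\phi+r^{-1}Q\phi,\qquad Q:=\rd_\ell^2-\rd_\ell+\slashed\Delta_{\Sp}.
\end{equation}
Put $\bt=\tau+3R_0+2$. We write $\Gamma$ for any of $\rd_\ell,\Omega_{ij}$, and $W$ for any of $\rd_\ell,\Omega_{ij},\bt\rd_\tau$. In the region $\{\tau\ge-R_0,\ \bt\le2r\}$ we have $t\approx r\ge1$ and $|W^{\le N}w|\approx|Z^{\le N}w|$; see \cite[Lemma~3.1]{LOY}. On functions of $(\rho,\omega)$, such as $\fL$, we read $\rd_\ell$ as $\rho\rd_\rho$. By \eqref{eq:A}, for $\rho\ge1$,
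\begin{equation}\label{eq:L}
|\Gamma^{\le N}\fL|\ls\ep^2\rho^{C\ep},\qquad|\Gamma^{\le N}\fL|\ls_\ep\rho^\kappa(1+\ln\rho)^N.
\end{equation}

Define $\psi=\chi(r/\bt)\,ru$ for $\tau\ge-R_0$, and $\psi=0$ otherwise. Then $\psi$ is smooth, is supported in the region above, and equals $ru$ where $\bt\le r$. Set $a=\rd_\tau\psi$ and $f=-r^2F$. Define $\cE$ by
\begin{equation}\label{eq:transport}
\rd_\ell a-\tfrac G2\psi\,\rd_\tau a=r^{-1}\cE.
\end{equation}

\begin{lemma}\label{lem:basic}
We have $|a|\ls\ep$ and
\begin{equation}\label{eq:crude}
|W^{\le N}\psi|+\bt|W^{\le N}a|+|W^{\le N}\cE|\ls\ep r^{C\ep}.
\end{equation}
In $\{\bt\le r\}$ we have $f=G\psi\,\rd_\tau a+r^{-1}\cF$ and $2\cE=Q\psi+\cF$, where
\begin{equation}\label{eq:cF}
\cF=[\psi^2\rd_\tau a]+[\psi\,\Gamma^{\le1}a]+r^{-1}[\psi\,\Gamma^{\le2}\psi].
\end{equation}
Each bracket denotes a linear combination of terms of the indicated form, with coefficients smooth in $(u,\omega)$. In the same region,
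\begin{equation}\label{eq:crude2}
\bt|W^{\le N}\cF|+\bt^2|W^{\le N}f|\ls\ep^2r^{C\ep}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $\psi$ and $a$ follow from \eqref{eq:lind}. Since $\rd_\alpha=-\wh\omega_\alpha\rd_\tau+r^{-1}[\Gamma]$, in $\{\bt\le r\}$ we have
\[
r\rd^2_{\alpha\beta}u=\wh\omega_\alpha\wh\omega_\beta\rd_\tau a+r^{-1}[\Gamma^{\le1}a]+r^{-2}[\Gamma^{\le2}\psi].
\]
Multiply by $r(g^{\alpha\beta}(u)-g^{\alpha\beta}(0))=h^{\alpha\beta}\psi+r^{-1}[\psi^2]$ to obtain the formula for $f$. The formula for $\cE$ follows from \eqref{eq:box}. These formulas give the remaining bounds in $\{\bt\le r\}$. In $\{r\le\bt\le2r\}$, the bound for $\cE$ follows directly from \eqref{eq:transport}.
\end{proof}

\subsection{The energy per unit angle}
Let $E(\ell,\omega)=\int_\R a^2\ud\tau$, and let $\Phi(a,\sigma)=a^2e^{Ga\sigma/2}$.

\begin{proposition}\label{prop:energy}
For $\ell\ge0$,
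\begin{equation}\label{eq:energy}
GE(\ell,\omega)+2\fL(e^\ell,\omega)=-G\int_0^\infty e^{-\ell-\sigma}\int_\R\big(\rd_a\Phi(a,\sigma)\,\cE\big)(\tau,\ell+\sigma,\omega)\ud\tau\ud\sigma.
\end{equation}
Consequently,
\begin{equation}\label{eq:energy2}
|\Gamma^{\le N}(GE+2\fL)|\ls\ep^2r^{-1+C\ep}(1+\ell).
\end{equation}
Furthermore, $\sup_{\tau,\omega}(-\frac G2a)\to\kappa$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
\step{Step 1: An almost conserved quantity} Fix $\ell$ and let $I(\sigma)=\int\Phi(a(\tau,\ell+\sigma,\omega),\sigma)\ud\tau$, so that $I(0)=E$. By \eqref{eq:transport}, the $\sigma$-derivative of the integrand is
\[
\tfrac G2a\Phi+\tfrac G2\psi\,\rd_\tau\Phi+e^{-\ell-\sigma}\rd_a\Phi\,\cE=\tfrac G2\rd_\tau(\psi\Phi)+e^{-\ell-\sigma}\rd_a\Phi\,\cE .
\]
The first term on the right integrates to zero. So \eqref{eq:energy} follows once we show that $I(\sigma)\to\int e^{\mu\ell}m\ud p$.

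\step{Step 2: The limit} In this step $\ep$ is fixed and $r=e^{\ell+\sigma}\to\infty$. By \eqref{eq:crude}, the range $\tau\ge r^{1/4}$ contributes $O(r^{-1/4+C\ep})$ to $I$. For $-R_0\le\tau\le r^{1/4}$, \eqref{eq:yu} gives $(\rd_t+\rd_r)\wh q=O(r^{-3/4+C\ep})$. Hence
\[
\rd_\tau\wh q=-e^{-G\wh As/2}(1+O(r^{-1/2})),\qquad a=\ep\,\rd_q\wh U\,\rd_\tau\wh q+O(r^{-1/2})=-\ep\wh A+O(r^{-1/2}),
\]
where $\wh A=\wh A(\wh q,\omega)$ and $s=\ep(\ell+\sigma)-\delta+O(r^{-3/4})$. On this range $\wh q$ decreases from $R_0$ to a value that tends to $-\infty$, uniformly in $\omega$. Changing variables to $p=\wh q$ gives
\[
I(\sigma)=\int_\R\ep^2\wh A^2e^{-\mu\sigma}e^{\mu(\ell+\sigma)-\delta G\wh A/2}\ud p+o(1)=\int_\R e^{\mu\ell}m\ud p+o(1).
\]
The formula for $a$ also proves the last assertion, since $a=o(1)$ for $\tau\ge r^{1/4}$.

\step{Step 3: Derivatives} Apply $\Gamma^{\le N}$ to \eqref{eq:energy} at fixed $\sigma$. Since $|a|\ls\ep$, we have $e^{Ga\sigma/2}\le e^{C\ep\sigma}$. Every derivative of $\rd_a\Phi$ contains a factor $\Gamma^{\le N}a$. By \eqref{eq:crude}, the differentiated inner integrand is therefore $O(\ep^2(1+\sigma)^{N+1}e^{C\ep(\ell+\sigma)}\bt^{-1})$. It is supported in $\bt\le2e^{\ell+\sigma}$. Integration gives \eqref{eq:energy2}.
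\end{proof}

\subsection{The characteristics and the exponent $\kappa$}
For $\ell\ge0$ define $X(\ell,y,\omega)$ by
\[
\rd_\ell X=-\tfrac G2\psi(X,\ell,\omega),\qquad X(0,y,\omega)=y.
\]
For a function $b(\tau,\ell,\omega)$, write $b^\flat=b(X,\ell,\omega)$. The map $y\mapsto X$ is a diffeomorphism of $\R$, and
\begin{equation}\label{eq:flow}
\rd_\ell a^\flat=r^{-1}\cE^\flat,\qquad J:=\rd_yX=\exp\Big(-\frac G2\int_0^\ell a^\flat\ud\ell'\Big).
\end{equation}
Integrating the first identity from $\ell$ to $\infty$ and using Proposition~\ref{prop:energy}, we obtain
\begin{equation}\label{eq:sup}
\sup_{\tau,\omega}\big(-\tfrac G2a\big)=\kappa+O(\ep r^{-1+C\ep}).
\end{equation}

Let $u_{\rm lin}$ solve $\Box u_{\rm lin}=0$ with data $(u_0,u_1)$. Its Friedlander radiation field $F_0(\tau,\omega)=\lim_{r\to\infty}ru_{\rm lin}$ is smooth, supported in $|\tau|\le R_0$, and not identically zero. The convergence is uniform, together with derivatives \cite[Section~6.2]{Hor}.

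\begin{lemma}\label{lem:kappa}
As $\ep\to0$, we have $\kappa/\ep\to\kappa_0:=\max(-\frac G2\rd_\tau F_0)$, and $\kappa_0>0$. For small $\ep$, \eqref{eq:M} holds, and
\begin{equation}\label{eq:Llower}
\max_\omega|\fL(\rho,\omega)|\gtrsim_\ep\rho^\kappa(\ln\rho)^{-1/2}\qquad(\rho\ge2).
\end{equation}
\end{lemma}

\begin{proof}
Fix a large $r$. By \eqref{eq:F} and Duhamel's formula, $a/\ep\to\rd_\tau(ru_{\rm lin})$ uniformly in $(\tau,\omega)$ as $\ep\to0$. Divide \eqref{eq:sup} by $\ep$, let $\ep\to0$, and then let $r\to\infty$. This gives $\kappa/\ep\to\kappa_0$.

The set $\{G\ne0\}$ is dense in $\Sp$, so it contains some $\omega$ with $F_0(\cdot,\omega)\not\equiv0$. The function $\rd_\tau F_0(\cdot,\omega)$ has integral zero, so it takes both signs. Hence $\kappa_0>0$.

Finally, by \eqref{eq:A}, $m$ is integrable and $\mu$ attains its maximum $\kappa>0$. At a maximum point, $m>0$ and $G\ne0$. Since $\mu$ is $C^2$, we have $\rho^\mu\gtrsim\rho^\kappa$ within distance $(\ln\rho)^{-1/2}$ of that point. This proves \eqref{eq:M} and \eqref{eq:Llower}.
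\end{proof}

\section{Analysis in the intermediate and near zones}\label{sec:int}

\subsection{Waves generated on a light cone}
For a function $b(\rho,\theta)$ and $r<t$, set
\begin{equation}\label{eq:V}
V[b](t,x)=\frac1{4\pi}\int_{\Sp}\frac{b(\rho_*,\theta)}{t-x\cdot\theta}\ud\theta,\qquad\rho_*=\frac{t^2-r^2}{2(t-x\cdot\theta)}\in\Big[\frac{t-r}2,\frac{t+r}2\Big].
\end{equation}
The retarded fundamental solution of $\Box$ is $-\frac1{2\pi}\delta_0(t^2-r^2)1_{t>0}$, where $\delta_0$ is the Dirac mass. Also,
\[
(t-\rho)^2-|x-\rho\theta|^2=t^2-r^2-2\rho(t-x\cdot\theta).
\]
It follows that $V[b]$, extended by zero to $r>t$, is the forward solution of $\Box w=-\delta_0(\tau)r^{-2}b$. By \eqref{eq:box}, $\Box(1_{\tau>0}v)=-2\delta_0(\tau)r^{-2}\chi(r/10)\fL$. Hence
\begin{equation}\label{eq:vV}
v=V[2\chi(\cdot/10)\fL].
\end{equation}
Let $f_{\tau'}(\rho,\theta)$ be the value of $f$ at retarded time $\tau'$, radius $\rho$ and angle $\theta$, taken to be zero at negative times. Since $u_{\rm lin}=0$ for $\tau>R_0$, Duhamel's formula gives
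\begin{equation}\label{eq:duhamel}
u(t,x)=\int_{-R_0}^\tau V[f_{\tau'}](t-\tau',x)\ud\tau'\qquad(\tau>R_0).
\end{equation}

Below, $N'$ denotes a sufficiently large integer depending only on $N$.

\begin{lemma}\label{lem:V}
If $b$ vanishes for $\rho\le1$, then in $\{r<t\}$
\begin{equation}\label{eq:V1}
|Z^{\le N}V[b]|\ls\brk t^{-1}\ln(2+t)\sup_{\rho\le t}|\Gamma^{\le N'}b|.
\end{equation}
If $\tau\ge5$, then \eqref{eq:V1} holds for every $b$, with the supremum taken over $\tau/5\le\rho\le t$. With suprema over the same range,
\begin{align}
|Z^{\le N}V[b]|&\ls(t\tau)^{-1}\sup\,(\tau/\rho)^{1/2}\rho\,|\Gamma^{\le N'}b|,\label{eq:V2}\\
|Z^{\le N}\rd_tV[b]|&\ls(t\tau)^{-1}\sup\,(\tau/\rho)^{1/2}|\Gamma^{\le N'}b|.\label{eq:V3}
\end{align}
\end{lemma}

\begin{proof}
If $\tau\ge5$, we may multiply $b$ by $\chi(5\rho/(2\tau))$, with $\tau$ frozen, without changing $V[b]$ near the given point. So in all cases we may assume that $b$ vanishes for $\rho\le1$, and in the second case for $\rho\le\tau/5$.

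\step{Step 1: Commutation} Write $\delta_0(\tau)r^{-2}b=2\delta_0(t^2-r^2)r^{-1}b$. The fields $S,\Omega_{ij},\Omega_{0i}$ are tangent to the cone and preserve $\delta_0(t^2-r^2)$ up to a constant factor. For these fields, $ZV[b]=V[Z^\sharp b]$, where $Z^\sharp$ is a first-order operator in $\Gamma$ with coefficients smooth in $\theta$.

For $\rd_t$, let $\varphi=\frac12\int_0^\rho b\ud\rho'/\rho'$. By \eqref{eq:box},
\[
r^2\Box\big(\delta_0(\tau)\varphi/r\big)=-\delta_0'(\tau)b+\delta_0(\tau)r^{-1}Q\varphi.
\]
Hence
\begin{equation}\label{eq:dtV}
\rd_tV[b]=V[\rho^{-1}Q\varphi]\qquad\text{in }\{r<t\}.
\end{equation}
Finally, $\rd_i=[\rd_t,\Omega_{0i}]$. Each of these operations on $b$ preserves the support condition. At the cost of finitely many derivatives, it also preserves the bounds on the right of \eqref{eq:V1} and \eqref{eq:V2}. So it suffices to prove those two estimates for $N=0$. Moreover, $b\mapsto\rho^{-1}Q\varphi$ turns the bound on the right of \eqref{eq:V3} into the one on the right of \eqref{eq:V2}. Thus \eqref{eq:V3} follows from \eqref{eq:V2}.

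\step{Step 2: The case $N=0$} Estimate \eqref{eq:V1} is immediate if $r\le t/2$, and $V[b]=0$ if $t\le1$. In the remaining case put $z=t-x\cdot\theta$. The condition $\rho_*\ge1$ restricts $z$ to $[\tau,\tau t]$, so
\[
|V[b]|\le\frac{\sup|b|}{2r}\int_\tau^{\tau t}\frac{\mathrm dz}z=\frac{\ln t}{2r}\sup|b|.
\]
For \eqref{eq:V2}, use $\rho_*z=(t^2-r^2)/2$, together with $\int(\rho_*/\tau)^{1/2}\ud\theta\le\int(t/z)^{1/2}\ud\theta\ls1$.
\end{proof}

\subsection{A decomposition of $u-v$}
Fix a point $(t,x)$ with $\tau\ge100(R_0+1)$. Source points have coordinates $(\tau',\rho,\theta)$ and time $t'=\tau'+\rho$. For $H>0$ let $\beta_H(\tau')=1-\chi(\tau'/H)$, and put $\beta=\beta_{\tau/8}$. The scale of $\beta$ is frozen when we differentiate in $(t,x)$. Define
\[
\|b\|=\sup_{\tau/6\le\rho\le2t}(\tau/\rho)^{1/2}|\Gamma^{\le N'}b|.
\]
If $\rho\ge\tau/6$ and $\tau'\le\tau/8$, then $\rho\ge10$ and $\bt'\le\rho$. Thus $f=G\psi\,\rd_\tau a+\rho^{-1}\cF$ at such points, and integration by parts gives $\int\beta f_{\tau'}\ud\tau'-2\fL=D_1+D_2$, where
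\[
D_1=G\int\big((1-\beta)a^2-\beta'\psi a\big)\ud\tau',\qquad D_2=-(GE+2\fL)+\rho^{-1}\int\beta\cF\ud\tau'.
\]
By \eqref{eq:vV} and \eqref{eq:duhamel}, near the fixed point we have
\begin{equation}\label{eq:decomp}
u-v=\mathcal N+\mathcal T+V[D_1]+V[D_2],
\end{equation}
where
\[
\mathcal N=\int^{t-r}(1-\beta)V[f_{\tau'}](t-\tau',x)\ud\tau',\qquad
\mathcal T=\int\beta\,\big(V[f_{\tau'}](t-\tau',x)-V[f_{\tau'}](t,x)\big)\ud\tau'.
\]

\begin{lemma}\label{lem:pieces}
Suppose that $|Z^{\le N}F|\le Bt'^{-2}$ whenever $\tau/16\le\tau'\le\tau$ and $t'\le t$. Then
\begin{equation}\label{eq:near}
|Z^{\le N}\mathcal N|\ls B\tau t^{-1}\ln t.
\end{equation}
Also, for $-R_0\le\tau'\le\tau/8$ and any $b$,
\begin{align}
\big|Z^{\le N}\big(V[b](t-\tau',x)-V[b](t,x)\big)\big|&\ls|\tau'|(t\tau)^{-1}\|b\|,\label{eq:T1}\\
\big|Z^{\le N}\big(V[b](t-\tau',x)-V[b](t,x)+\tau'\rd_tV[b](t,x)\big)\big|&\ls\tau'^2t^{-1}\tau^{-2}\|b\|.\label{eq:T2}
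\end{align}
\end{lemma}

\begin{proof}
The function $\mathcal N$ is the retarded potential of $(1-\beta)F$. On the part of the backward light cone of $(t,x)$ where $\beta'\ne0$, we have $\rho\ge\tau'$, and so $|Z^{\le N}\beta|\ls1$ there. After commuting with $Z^I$, it therefore suffices to treat $N=0$. In that case $|f_{\tau'}|\le B\min\{1,\rho/\tau'\}$. Direct integration gives
\[
V[1]=\frac1{2r}\ln\frac{t+r}{t-r},\qquad V[\rho]=\frac12.
\]
If $r\le\tau$, the second formula gives $|\mathcal N|\ls B$. If $r\ge\tau$, the first gives
\[
|\mathcal N|\le\frac B{2r}\int_0^\tau\ln\Big(1+\frac{2r}\sigma\Big)\ud\sigma\ls B\tau t^{-1}\ln t.
\]
This proves \eqref{eq:near}.

Conjugating $Z$ by a time translation of size $\sigma$ adds a term of the form $O(\sigma)\rd$. For $\sigma$ between $0$ and $\tau'$, this term is controlled by $Z$, because $|\sigma|\ls\tau-\sigma\approx\tau$. So \eqref{eq:T1} and \eqref{eq:T2} follow from Taylor's formula and \eqref{eq:V3}.
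\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
Let $\tau\ge100(R_0+1)$. We claim that, after applying $Z^{\le N}$, each term in \eqref{eq:decomp} is $O(\ep^2t^{-1+C\ep}\tau^{-1}\ln t)$.
\begin{itemize}
\item For $\mathcal N$, use \eqref{eq:near} with $B\approx\ep^2t^{C\ep}\tau^{-2}$, as \eqref{eq:F} allows.
\item For $\mathcal T$, \eqref{eq:crude2} gives $\|f_{\tau'}\|\ls\ep^2t^{C\ep}(\bt')^{-2}$. Integrate \eqref{eq:T1} in $\tau'$.
\item For $V[D_1]$, \eqref{eq:crude} gives $|\Gamma^{\le N'}D_1|\ls\ep^2t^{C\ep}\tau^{-1}$. Apply \eqref{eq:V1}.
\item For $V[D_2]$, \eqref{eq:energy2} and \eqref{eq:crude2} give $\|\rho D_2\|\ls\ep^2t^{C\ep}\ln t$. Apply \eqref{eq:V2}.
\end{itemize}
Since $\ep\ln t\le t^\ep$, this proves part (1) in this region. For $0<\tau\le100(R_0+1)$, we bound $u$ by \eqref{eq:lind}, and $v$ by \eqref{eq:L} and \eqref{eq:V1}. \qed

\section{The exact exponent (Proof of Theorem~\ref{thm:main}(2))}\label{sec:sharp}

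From now on $\ep$ is small and fixed, and implicit constants may depend on it. We write $A\la B$ if $A\ls(\ln(2+t))^KB$ for some constant $K$. All claims concern large times.

\subsection{Estimates far from the light cone}

\begin{lemma}\label{lem:far}
We have $|Z^{\le N}v|\la t^{-1+\kappa}$ in $\{r<t\}$. If $\tau\ge t^{1/3}$, then
\begin{equation}\label{eq:Zsharp}
|Z^{\le N}u|\la t^{-1+\kappa},\qquad|Z^{\le N}\rd u|\la t^{-1}\tau^{-1+\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:L}, \eqref{eq:V1} and \eqref{eq:V3}, these bounds hold for $v$ and $\rd_tv$. For the spatial derivatives, use $\rd_i=t^{-1}(\Omega_{0i}-x^i\rd_t)$. By \eqref{eq:uniform}, $u-v$ satisfies better bounds when $\tau\ge t^{1/3}$.
\end{proof}

The estimates \eqref{eq:Zsharp}, taken for all $N$, imply
\begin{equation}\label{eq:Wsharp}
|W^{\le N}\psi|\la r^\kappa,\qquad|W^{\le N}a|\la\bt^{-1+\kappa}.
\end{equation}
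Conversely, \eqref{eq:Wsharp} implies \eqref{eq:Zsharp} where $\bt\le r$.

\subsection{Estimates along the characteristics}
Let $\xi=X-y$ and $\by=y+3R_0+2$. On functions of $(y,\ell,\omega)$, the fields $\Gamma$ act at fixed $y$, and $W$ denotes $\Gamma$ or $\by\rd_y$. The functions $\xi,\psi^\flat,a^\flat,\cE^\flat$ vanish unless $y\ge-R_0$ and $\by\le2r$, and we work in this range. The chain rule gives, for any function $b$ and any $N\ge1$,
\begin{equation}\label{eq:CV}
|W^{\le N}\xi|\le\by/10\quad\Longrightarrow\quad\bar X\approx\by\ \text{ and }\ |W^{\le N}b^\flat|\approx|W^{\le N}b|^\flat,
\end{equation}
where $\bar X=X+3R_0+2$. Define a weight by $\varpi=r^\kappa$ if $\by\le\ell^2$, and $\varpi=1$ otherwise.

\begin{lemma}\label{lem:lagr}
We have
\[
|W^{\le N}a^\flat|\la\by^{-1+\kappa},\qquad|W^{\le N}J|\la\varpi,\qquad|W^{\le N}\xi|+|W^{\le N}\psi^\flat|\la r^\kappa.
\]
\end{lemma}

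\begin{proof}
\step{Step 1: Rough bounds} By \eqref{eq:crude}, $|\xi|\ls r^{C\ep}$. Since $\bar X\ge2$, this gives $\by\ls r^{C\ep}\bar X$. Now differentiate the equation $\rd_\ell\xi=-\frac G2\psi(y+\xi,\ell,\omega)$. If $|W^{\le N-1}\xi|\ls r^{C\ep}$ and $|I|=N$, then \eqref{eq:crude} gives
\[
\rd_\ell W^I\xi=-\tfrac G2a^\flat W^I\xi+O(r^{C\ep}).
\]
As $|a|\le C\ep$, Gr\"onwall's inequality and induction yield $|W^{\le N}\xi|\ls r^{C\ep}$. By \eqref{eq:flow}, \eqref{eq:crude} and the chain rule,
\begin{equation}\label{eq:dla}
|\rd_\ell W^{\le N}a^\flat|\ls r^{-1+C\ep}.
\end{equation}

\step{Step 2: The amplitude} Suppose that $r\le\by^2$ and $r$ is large. Step 1 allows us to use \eqref{eq:CV}, and Lemma~\ref{lem:far} applies at $\tau=X$. Hence
\begin{equation}\label{eq:amp}
|W^{\le N}a^\flat|\ls\by^{-1+\kappa}(\ln\by)^K
\end{equation}
for some $K$. For bounded $r$ this bound is trivial. It extends to $r\ge\by^2$ by integrating \eqref{eq:dla} from $r=\by^2$.

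\step{Step 3: The Jacobian} By \eqref{eq:flow} and \eqref{eq:amp}, $|W^{\le N}\ln J|\la\by^{-1+\kappa}$. By \eqref{eq:sup}, $J\ls r^\kappa$ everywhere. If $\by\ge\ell^2$, then \eqref{eq:amp} gives $|\ln J|\ls\ell\by^{-1/2}\le1$. Thus $J\ls\varpi$, and
\[
|W^{\le N}(J-1)|+|W^{\le N}(a^\flat J)|\la\varpi\,\by^{-1+\kappa}.
\]
Now $\rd_y\xi=J-1$ and $\rd_y\psi^\flat=a^\flat J$, and both $\xi$ and $\psi^\flat$ vanish at $y=-R_0$. The remaining bounds follow from
\begin{equation}\label{eq:weight}
\varpi\,\by^\kappa\la r^\kappa,\qquad\int_{\by\le2r}\varpi\,\by^{-1+\kappa}\ud y\la r^\kappa.\qedhere
\end{equation}
\end{proof}

\begin{proposition}\label{prop:sharpwave}
The following hold.
\begin{enumerate}
\item We have $|u|\la t^{-1+\kappa}$ everywhere. For each $N$ there is $K$ such that \eqref{eq:Zsharp} and \eqref{eq:Wsharp} hold for $\tau\ge t^\kappa(\ln t)^K$.
\item We have $|\Gamma^{\le N}(GE+2\fL)|\la r^{-1+2\kappa}$.
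\item If $r^\kappa\le H\le r-3R_0-2$, then, with $H$ held fixed,
\[
\Big|\Gamma^{\le N}\int\beta_H\,\cF\ud\tau\Big|+\Big|\Gamma^{\le N}\int\beta_H\,\tau a^2\ud\tau\Big|\la r^{2\kappa}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), Lemma~\ref{lem:lagr} gives $|\psi|\la r^\kappa$. It also gives the hypothesis of \eqref{eq:CV} when $X\ge r^\kappa\ell^K$ and $K$ is large, so \eqref{eq:Wsharp} holds there. The region $\bt\ge r$ is covered by Lemma~\ref{lem:far}.

For (2) and (3), we change variables by $\mathrm d\tau=J\ud y$ before differentiating. The point is that no negative power of $J$ then appears. Indeed, for any two fields $\Gamma_1,\Gamma_2$,
\begin{gather*}
J(\rd_\tau a)^\flat=\rd_ya^\flat,\qquad J(\Gamma_1a)^\flat=J\,\Gamma_1a^\flat-\rd_ya^\flat\,\Gamma_1\xi,\qquad(\Gamma_1\psi)^\flat=\Gamma_1\psi^\flat-a^\flat\,\Gamma_1\xi,\\
J(\Gamma_2\Gamma_1\psi)^\flat=J\,\Gamma_2(\Gamma_1\psi)^\flat-J(\Gamma_1a)^\flat\,\Gamma_2\xi.
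\end{gather*}
Insert these into the formulas of Lemma~\ref{lem:basic} and apply Lemma~\ref{lem:lagr}. Where $\bar X\le r$, we obtain
\begin{align}
|\Gamma^{\le N}(J\cF^\flat)|&\la r^\kappa\varpi\,\by^{-1+\kappa}+r^{2\kappa}\by^{-2+\kappa},\label{eq:JF}\\
|\Gamma^{\le N}(J\cE^\flat)|&\la r^\kappa\varpi+r^{2\kappa}\by^{-2+\kappa}.\label{eq:JE}
\end{align}
The bound \eqref{eq:JE} also holds where $r\le\bar X\le2r$, by \eqref{eq:transport}, \eqref{eq:Wsharp} and \eqref{eq:CV}.

At radius $r=e^{\ell+\sigma}$ we have $|\Gamma^{\le N}\rd_a\Phi(a^\flat,\sigma)|\la e^{C\ep\sigma}\by^{-1+\kappa}$. By \eqref{eq:JE} and \eqref{eq:weight}, the differentiated inner integral in \eqref{eq:energy} is then $O((1+\ell+\sigma)^Ke^{C\ep\sigma}e^{2\kappa(\ell+\sigma)})$ for some $K$. Integrating in $\sigma$ proves (2).

Since $H\ge r^\kappa$, we have $|\Gamma^{\le N}\beta_H(X)|\la1$. The first bound in (3) now follows from \eqref{eq:JF} and \eqref{eq:weight}. The second quantity in (3) is
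\[
\la\int_{\by\le2r}(\by+r^\kappa)\,\by^{-2+2\kappa}\,\varpi\ud y\la r^{2\kappa}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the argument}
We showed that $\kappa>0$ in Lemma~\ref{lem:kappa}. Estimate \eqref{eq:sharp2} is contained in Lemma~\ref{lem:far} and Proposition~\ref{prop:sharpwave}(1).

To prove \eqref{eq:sharp}, let $\tau\ge t^\kappa(\ln t)^K$. We take $K$ so large that \eqref{eq:Zsharp} and \eqref{eq:Wsharp} apply at all source points with $\tau'\ge\tau/16$ and $t'\ls t$. We show that, after applying $Z^{\le N}$, each term in \eqref{eq:decomp} is $\la(t\tau)^{-1+\kappa}$.

\step{Step 1: The terms $\mathcal N$, $V[D_1]$ and $V[D_2]$} At the source points just described, \eqref{eq:Zsharp} gives $|Z^{\le N}F|\la(t'\tau')^{-2+\kappa}$. So \eqref{eq:near} applies with $B\la t^\kappa\tau^{-2+\kappa}$. By \eqref{eq:Wsharp}, $|\Gamma^{\le N'}D_1|\la t^\kappa\tau^{-1+\kappa}$, and we apply \eqref{eq:V1}. By parts (2) and (3) of Proposition~\ref{prop:sharpwave}, $\rho|\Gamma^{\le N'}D_2|\la\rho^{2\kappa}$. Hence $\|\rho D_2\|\la\tau^{2\kappa}\le(t\tau)^\kappa$, and we apply \eqref{eq:V2}.

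\step{Step 2: The term $\mathcal T$, for large $\tau'$} Put $H=\tau^{1/2}$ and split $\beta=(\beta-\beta_H)+\beta_H$. On the support of $\beta-\beta_H$ we claim that
\[
\|f_{\tau'}\|\la\tau^\kappa\tau'^{-2+\kappa}.
\]
If $\rho\le\tau^2$, then $\tau'\ge\rho^{1/4}/2$, so \eqref{eq:Zsharp} gives $|\Gamma^{\le N'}f_{\tau'}|\la\rho^\kappa\tau'^{-2+\kappa}$. If $\rho\ge\tau^2$, then \eqref{eq:crude2} suffices, because $(\tau/\rho)^{1/2}\le\rho^{-1/4}$. This proves the claim. By \eqref{eq:T1}, the contribution of $\beta-\beta_H$ is $\la\tau^{2\kappa}(t\tau)^{-1}$.

\step{Step 3: The term $\mathcal T$, for small $\tau'$} By \eqref{eq:crude2}, $\|f_{\tau'}\|\ls\tau^{C\ep}(\bt')^{-2}$. So \eqref{eq:T2} shows that the contribution of $\beta_H$ equals $-\rd_tV[M]$, up to an acceptable error $O(H\tau^{-2+C\ep}t^{-1})$. Here, with $\zeta(\tau')=\tau'\beta_H(\tau')$,
\[
M=\int\zeta f_{\tau'}\ud\tau'=-G\int\zeta a^2\ud\tau'+\frac G2\int\zeta''\psi^2\ud\tau'+\rho^{-1}\int\zeta\cF\ud\tau',
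\]
where we integrated by parts twice.

Suppose that $\rho\le\tau^2$. We claim that $|\Gamma^{\le N'}M|\la\rho^{2\kappa}$. For the first term this is Proposition~\ref{prop:sharpwave}(3). For the second, $\zeta''=O(H^{-1})$ is supported in $[H/2,H]$, where \eqref{eq:Wsharp} holds. The third is $O(H\rho^{-1+C\ep})=O(1)$ by \eqref{eq:crude2}.

If $\rho\ge\tau^2$, then \eqref{eq:crude2} gives $|\Gamma^{\le N'}M|\la\rho^{C\ep}$. Altogether $\|M\|\la\tau^{2\kappa}$, and \eqref{eq:V3} finishes the proof. \qed

\section{Lower bounds (Proofs of Theorem~\ref{thm:main}(3) and Corollary~\ref{cor:decay})}\label{sec:lower}

The upper bounds in part (3) follow from part (2), so only the lower bounds remain.

\subsection{The timelike region}
Let $P=h^{\alpha\beta}\rd^2_{\alpha\beta}$, and let $u_T(t,x)=T\fM(T)^{-1}u(Tt,Tx)$.

\begin{proposition}\label{prop:limit}
Every sequence $T\to\infty$ has a subsequence along which $u_T$ converges in $C^3_{\rm loc}(\{r<t\})$ to a function
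\[
v_\infty(t,x)=-\frac1{4\pi}\int_{\Sp}G(\theta)\frac{\rho_*^\kappa}{t-x\cdot\theta}\ud\nu(\theta).
\]
Here $\nu$ is a probability measure supported in $\{|G|\ge c_0\}$, and $c_0>0$ does not depend on $\ep$. The limit is real analytic and homogeneous of degree $-1+\kappa$, and $Pv_\infty(1,0)<0$.
\end{proposition}

\begin{proof}
By \eqref{eq:uniform}, we may replace $u$ by $v$. On compact subsets of $\{r<t\}$ and for large $T$, \eqref{eq:vV} gives
\[
\frac T{\fM(T)}v(Tt,Tx)=-\frac1{4\pi}\int G(\theta)\frac{\rho_*^\mu}{t-x\cdot\theta}\ud\pi_T,\qquad\mathrm d\pi_T=\frac{T^\mu m\ud p\ud\theta}{\fM(T)}.
\]
By \eqref{eq:M}, the probability measures $\pi_T$ concentrate on the compact set $\{\mu=\kappa\}$. Take a weak limit, and let $\nu$ be its projection to $\Sp$. On $\{\mu=\kappa\}$ we have $|G|\ge2\kappa/(\ep\sup|\wh A|)\ge c_0$, by Lemma~\ref{lem:kappa} and \eqref{eq:A}.

Analyticity and homogeneity are clear from the formula. Since $P(t-x\cdot\theta)^{-1}=2G(\theta)(t-x\cdot\theta)^{-3}$, we have
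\[
Pv_\infty(1,0)=-\frac1{4\pi}\int G\,\big(2G+O(\kappa)\big)\ud\nu,
\]
where the implicit constant depends only on $h^{\alpha\beta}$. This is negative for small $\ep$, because $|G|\ge c_0$ on the support of $\nu$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:anywave}]
Suppose that the estimate fails. Then there are $T\to\infty$ and linear waves $w$, depending on $T$, such that
\[
e_T:=T^2\fM(T)^{-2}(u-w)(Tt,Tx)\to0
\]
uniformly near $(1,0)$. By the equation, $\Box e_T=-u_TPu_T+O(\fM(T)/T)$. Passing to a subsequence and taking limits as distributions, we get $v_\infty Pv_\infty=0$ near $(1,0)$. Since $Pv_\infty(1,0)\ne0$, it follows that $v_\infty$ vanishes near $(1,0)$. This contradicts $Pv_\infty(1,0)\ne0$.
\end{proof}

Taking $w=v$ and using \eqref{eq:M} gives the case $\gamma=1$ of part (3).

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
The upper bounds hold because $u_T$ is bounded in $C^3_{\rm loc}$. If the lower bound in \eqref{eq:cone} failed, some limit $v_\infty(1,\cdot)$ would vanish on $U$. By homogeneity and analyticity, $v_\infty$ would vanish identically, which is impossible.

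Let $\Pi_T$ be the second-order Taylor polynomial of $u_T(1,\cdot)$ at $x=0$. Its largest coefficient is bounded below as $T\to\infty$. Otherwise some limit would satisfy $v_\infty=O(|x|^3)$ near $(1,0)$, by homogeneity, and then $Pv_\infty(1,0)=0$. For $|x|\le R$,
\[
u(T,x)=T^{-1}\fM(T)\big(\Pi_T(x/T)+O(T^{-3})\big).
\]
All norms on quadratic polynomials are equivalent, so $\sup_{|x|\le R}|\Pi_T(x/T)|\gtrsim T^{-2}$. This proves \eqref{eq:ball}. If $G$ does not change sign, then $|v_\infty(1,0)|\gtrsim c_0$ for every limit, so the upper bound is attained.

Finally, the equation $\Box u+2u\rd^2_{12}u=0$ is invariant under $u\mapsto-u(t,-x^1,x^2,x^3)$, and under the analogous map in $x^2$. By uniqueness, data that are odd in $x^1$ and in $x^2$ give a solution with the same symmetries. Hence, for $|x|\le R$,
\[
|u(t,x)|\le R^2\sup_{|x'|\le R}|\rd^2_{12}u(t,x')|\ls t^{-3}\fM(t).\qedhere
\]
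\end{proof}

\subsection{The intermediate scales}
Let $0<\gamma<1$, $\sigma=T^\gamma$ and $\lambda=\ln T$. Put $Y=\fL(\sigma,\cdot)$, and choose $\omega\in\Sp$ at which $|Y|$ attains its maximum $Y_0$. By \eqref{eq:Llower}, $Y_0\gtrsim\sigma^\kappa\lambda^{-1/2}$. Since $Y_0\ls|G(\omega)|\sigma^\kappa$, we also have $|G(\omega)|\ga1$. We work at the points with $x=T\omega$ and $\sigma\le\tau\le3\sigma$.

\step{Step 1: The size of $v$} Let $\overline\fL(\rho,\vartheta)$ and $\overline Y(\vartheta)$ be the means of $\fL(\rho,\cdot)$ and $Y$ over the circle of angular radius $\vartheta$ centered at $\omega$. Using $\rho_*$ as an integration variable in \eqref{eq:vV}, we find
\begin{equation}\label{eq:rv}
rv=\int_{\tau/2}^{T+\tau/2}\overline\fL(\rho,\vartheta)\frac{\mathrm d\rho}\rho,\qquad1-\cos\vartheta=\frac\tau\rho-\frac\tau T\Big(1-\frac\tau{2\rho}\Big).
\end{equation}
By \eqref{eq:L},
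\begin{equation}\label{eq:osc}
|\overline\fL(\rho,\vartheta)-\fL(\rho,\omega)|\ls\lambda\rho^\kappa(\tau/\rho)^{1/2}.
\end{equation}
Therefore $rv=\int_\sigma^T\fL(\rho,\omega)\ud\rho/\rho+O(\lambda\sigma^\kappa)$.

The function $\fL(\cdot,\omega)$ has a fixed sign. For $\sigma\le\rho\le T$ and $\eta=\ln\sigma/\ln\rho\in[\gamma,1]$, H\"older's inequality gives $Y_0\le|\fL(1,\omega)|^{1-\eta}|\fL(\rho,\omega)|^\eta$. So $|\fL(\rho,\omega)|\ga\rho^\kappa$, and hence
\begin{equation}\label{eq:vlower}
|rv|\ga T^\kappa.
\end{equation}
On the other hand, $|ru|\ls\sigma$, because $|a|\ls1$. This proves the lower bound in part (3) for $\gamma<\kappa$. From now on we assume that $\gamma>\kappa$.

\step{Step 2: The size of $\rd_t^2v$} For $\sigma/2\le\rho\le3\sigma\lambda^4$ and every $\theta$, we claim that
\begin{equation}\label{eq:scale}
\fL(\rho,\theta)=(\rho/\sigma)^\kappa Y(\theta)+O(Y_0\lambda^{-1/2}).
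\end{equation}
Indeed, the set $\{\mu\le\kappa-\lambda^{-3/4}\}$ contributes $O(\sigma^\kappa e^{-c\lambda^{1/4}})$ to each of the two $p$-integrals. On its complement, $(\rho/\sigma)^{\mu-\kappa}=1+O(\lambda^{-3/4}\ln\lambda)$. As $m\ge0$ and $\kappa$ is small, \eqref{eq:scale} follows.

Now use \eqref{eq:rv}, and apply \eqref{eq:osc} for $\rho\ge\tau\lambda^4$. The resulting error is $O(\sigma^\kappa\lambda^{-1+4\kappa})=o(Y_0)$, so
\[
rv=\int_{\tau/2}^T\fL(\rho,\omega)\frac{\mathrm d\rho}\rho+\int_{\tau/2}^{\tau\lambda^4}\big(\overline\fL(\rho,\vartheta)-\fL(\rho,\omega)\big)\frac{\mathrm d\rho}\rho+o(Y_0).
\]
Split the first integral at $\rho=\sigma$. In the second, put $\rho=\tau z$ and replace $\vartheta$ by $\vartheta_z=\arccos(1-1/z)$. This changes the angle by $O((\sigma/T)^{1/2})$, which costs $o(Y_0)$ by \eqref{eq:L}. Inserting \eqref{eq:scale}, we obtain
\[
rv=c_T-(\tau/\sigma)^\kappa\,\Theta+o(Y_0),\qquad\Theta=\frac{Y(\omega)}{2^\kappa\kappa}+\int_{1/2}^{\lambda^4}\big(Y(\omega)-\overline Y(\vartheta_z)\big)z^{\kappa-1}\ud z,
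\]
where $c_T$ does not depend on $\tau$. Because $\omega$ maximizes $|Y|$, the integral in $\Theta$ either vanishes or has the sign of $Y(\omega)$. Hence $|\Theta|\ge Y_0$.

Take the second difference of $rv$ at $\tau=\sigma,2\sigma,3\sigma$. Since $1-2\cdot2^\kappa+3^\kappa\ne0$, there is $\tau\in[\sigma,3\sigma]$ at which
\begin{equation}\label{eq:d2v}
|r\rd_t^2v|\gtrsim Y_0\sigma^{-2}\ga\sigma^{-2+\kappa}.
\end{equation}

\step{Step 3: Conclusion} Let $e=r(u-v)$ and $B=T^\kappa\sigma^{-1+\kappa}$. By \eqref{eq:sharp}, $|W^{\le3}e|\la B$ on the box
\[
\{T/2\le r\le2T,\ \ \sigma/2\le\tau\le4\sigma\}\subset\mathcal D_{T,\gamma}.
\]
Since $\gamma>\kappa$, the bounds \eqref{eq:vlower} and \eqref{eq:d2v} remain true with $u$ in place of $v$. By \eqref{eq:cF} and \eqref{eq:Wsharp}, $|\cF|\la B$ on the box. Therefore, at the point found in Step 2,
\[
|f|\ge|G\psi\,\rd_\tau a|-T^{-1}|\cF|\ga\sigma^{-1}B,
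\]
where we used $\gamma<1$. On the other hand, $f=-r^2\Box(e/r)$, so \eqref{eq:box} gives $|f|\ls\sigma^{-1}|W^{\le2}e|$. Thus $|W^{\le2}e|\ga B$ at that point.

The box has unit size in the coordinates $(\ln\bt,\ell,\omega)$. The interpolation inequality $\|e\|_{C^2}\ls\|e\|_{C^0}^{1/3}\|e\|_{C^3}^{2/3}$ in these coordinates now gives $\sup|e|\ga B$. That is,
\[
\sup_{\mathcal D_{T,\gamma}}|u-v|\ga(T\sigma)^{-1+\kappa}.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
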